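\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\gl}{{\sf GL}}
\newcommand{\ic}[2]{{#2}_{+#1}}
\newcommand{\ico}[1]{\mathcal{I}_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\title{A Short Proof of the Strong Completeness of\\
Provability Logic for Generalized Icard Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aguilera and Fern\'andez-Duque proved that $\gl$ is strongly complete for the
generalized Icard space $\ic\lambda{\mathfrak X}$ whenever $\lambda>0$ and
$\mathfrak X$ is a scattered space of rank greater than $e^\lambda\omega$.
Their argument recursively constructs $d$-maps from ordinals onto a class of
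topologized trees.

We give a short proof of the full theorem which needs no such maps. For each
$n\leq\omega$, we partition the points of rank less than $n$ in an Icard space
into countably many open sets. A model of a maximal consistent set is then
obtained by placing a model of one of its witnesses on each piece.
\end{abstract}

\section{Introduction}

The provability logic $\gl$ describes what a theory such as Peano Arithmetic
can prove about its own provability predicate. Its formulae are generated from
countably many propositional variables by the Boolean connectives and $\Box$,
with $\Diamond$ abbreviating $\neg\Box\neg$. It is the least normal modal logic
containing L\"ob's schema
\[\Box(\Box\varphi\to\varphi)\to\Box\varphi.\]

Segerberg \cite{segerberg} proved $\gl$ complete for finite trees, but strong
completeness fails for Kripke semantics. Esakia \cite{esakia} interpreted
$\Diamond$ as the derived set operator of a scattered space, and Abashidze
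\cite{abashidze} and Blass \cite{blass} showed that the single space
$\omega^\omega$ suffices for completeness. Building on the ordinal topologies
of \cite{icard,models}, Aguilera and Fern\'andez-Duque \cite{AF} attached to
each scattered space $\mathfrak X$ a sequence of refinements
$\ic\lambda{\mathfrak X}$. They proved that $\gl$ is \emph{strongly} complete
for $\ic\lambda{\mathfrak X}$ if $\lambda>0$ and $\mathfrak X$ has rank at
least $e^\lambda\omega+1$. To do so, they satisfy a consistent set on an
\emph{$\omega$-bouquet}, a tree with a topology in the style of Shehtman
\cite{shehtman}, and then build a $d$-map from an ordinal onto that tree.
Golshani and Zoghifard \cite{GZ} recently gave another proof for
$\omega^\omega+1$ with the interval topology, which also covers certain
uncountable languages. It uses the $d$-maps of \cite[Lemma 6.1]{AF} and does
not treat $\lambda>1$, where most of the work in \cite{AF} lies.

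Our aim is a simpler proof for all $\lambda$ and all $\mathfrak X$. The idea is
to satisfy a maximal consistent set at \emph{all} points of the appropriate
rank at once. The valuations supplied by the induction hypothesis can then be
restricted to open sets and never have to be transported along maps. What
remains is to find suitable open partitions, and these are written down
directly in Lemmas \ref{succ} and \ref{lim}. The argument needs no bouquets, no
reduction to additively indecomposable $\lambda$, and no fundamental sequences
for $e^\lambda(\xi+1)$. The only results we quote are basic facts about $\gl$
(Theorem \ref{seg}) and about hyperlogarithms (Lemma \ref{hyper}), on which
\cite{AF} relies as well.

Several ingredients have earlier sources. The choice of witnesses in Lemma
\ref{wit}, the reduction to ordinals in Lemma \ref{red}, and the plan of
correcting a default assignment on a doubly indexed family of clopen sets at
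the limit stage come from \cite{AF}. Lemma \ref{level} is due to
Fern\'andez-Duque \cite{poly}. The stage at which hyperlogarithms fall below a
threshold is studied in \cite{poly} and by Aguilera \cite{aguilera}, who proves
a form of Lemma \ref{thr}(ii). Cutting a power of $\omega$ into consecutive
intervals is the usual step in proofs of the Abashidze--Blass theorem (see
\cite{BG}), and labelling whole sets of ordinals at once goes back to
\cite{blass}. We prove everything that we use of these ideas.

\subsection*{Outline}
Sections \ref{SecOrd} and \ref{SecTop} contain preliminaries. Section
\ref{SecWit} chooses witnesses for a maximal consistent set, and Section
\ref{SecIc} reduces the problem to one ordinal space. In Section \ref{SecMain}
we construct the partitions and deduce the theorem. Some remarks close the
paper.

\section{Ordinal operations}\label{SecOrd}

For $\alpha\leq\beta$, let $-\alpha+\beta$ be the ordinal $\gamma$ with
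$\alpha+\gamma=\beta$. Put $e\alpha=-1+\omega^\alpha$, and define the
\emph{end logarithm} by $\ell0=0$ and $\ell(\alpha+\omega^\beta)=\beta$. A
nonzero ordinal $\alpha$ is a multiple $\omega^\beta\gamma$ of $\omega^\beta$
exactly when $\ell\alpha\geq\beta$.

The \emph{hyperexponentials} $e^\xi$ and \emph{hyperlogarithms} $\ell^\xi$ are
the transfinite iterates of $e$ and $\ell$ introduced by Fern\'andez-Duque and
Joosten \cite{hyperations}. We use only the following properties, all of which
can be found in \cite[Section 4]{poly}.

\begin{lemma}\label{hyper}\
\begin{enumerate}[(i)]
\item The functions $e^0$ and $\ell^0$ are the identity, $e^1=e$,
$\ell^1=\ell$, $e^{\xi+\zeta}=e^\xi e^\zeta$ and
$\ell^{\xi+\zeta}=\ell^\zeta\ell^\xi$. Each $e^\xi$ is strictly increasing and
continuous, and $e^\xi0=0$.
\item $\ell^\xi e^\xi\beta=\beta$, and $\alpha<e^\xi\beta$ implies
$\ell^\xi\alpha<\beta$.
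\item If $\xi$ is a limit, then for every $\alpha$ there is $\zeta<\xi$ with
$\ell^\zeta\alpha=e^{-\zeta+\xi}\ell^\xi\alpha$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{room}
If $\lambda>0$ and $0<k<\omega$, then $e^\lambda k$ is a power of $\omega$ and
$(e^\lambda k)\cdot(1+\lambda)<e^\lambda(k+1)$.
\end{lemma}

\begin{proof}
For $j>0$, the ordinal $e^\lambda j=e(e^{-1+\lambda}j)$ is an infinite power of
$\omega$. This gives the first claim, and the second if $\lambda$ is finite. It
also shows that $e^{\xi+\delta}1=e^\xi e^\delta1>e^\xi1$ for all $\delta>0$,
whence $\lambda\leq e^\lambda1$. If $\lambda$ is infinite, then
$1+\lambda=\lambda$, so $e^\lambda(k+1)$ is a nonzero fixed point of $e$. It is
therefore closed under products, and it exceeds both factors.
\end{proof}

\section{Topological semantics}\label{SecTop}

Neighborhoods are taken to be open. A \emph{punctured neighborhood} of $x$ is a
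set $V\setminus\{x\}$, where $V$ is a neighborhood of $x$. The \emph{derived
set} $dA$ consists of the points all of whose punctured neighborhoods meet $A$.

\begin{defi}
A \emph{valuation} on a space assigns a set of points to each variable. Boolean
connectives are evaluated pointwise, and $\Box\varphi$ holds at $x$ if
$\varphi$ holds throughout some punctured neighborhood of $x$. The logic $\gl$
is \emph{strongly complete} for the space if every $\gl$-consistent set of
formulae holds at some point under some valuation.
\end{defi}

By induction on formulae, truth is \emph{local}: two valuations that agree on
an open set make the same formulae true at each of its points.

A space $\mathfrak X=(X,\tau)$ is \emph{scattered} if every nonempty subspace
has an isolated point. Let $d^\xi X$ be the transfinite iterates of $d$ on $X$,
with intersections at limits. In a scattered space they decrease to
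$\varnothing$. The \emph{rank} $\rho x$ of a point is the least $\xi$ with
$x\notin d^{\xi+1}X$, and the rank of $\mathfrak X$ is $\sup_x(\rho x+1)$.

\begin{lemma}\label{rank}
In a scattered space, $\rho(V\setminus\{x\})\supseteq[0,\rho x)$ for every
neighborhood $V$ of $x$, with equality for all sufficiently small $V$.
\end{lemma}

\begin{proof}
If $\beta<\rho x$, then $V\cap d^\beta X$ is nonempty, and any of its isolated
points has rank $\beta$. Equality holds as soon as $V\cap d^{\rho x}X=\{x\}$.
\end{proof}

\section{Witnesses}\label{SecWit}

We take the following from the basic theory of $\gl$; see
\cite{segerberg,boolos}.

\begin{theorem}\label{seg}
$\gl$ proves $\Box\varphi\to\Box\Box\varphi$. Its theorems are exactly the
formulae valid on all finite, transitive, irreflexive Kripke trees.
\end{theorem}

As in \cite{AF}, the \emph{characteristic} of a maximal consistent set $\Gamma$
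is $n=\sup\{k<\omega:\Diamond^k\top\in\Gamma\}\leq\omega$. Thus
$\Diamond^k\top\in\Gamma$ if and only if $k\leq n$. Below, \emph{almost all}
means all but finitely many.

\begin{defi}
Let $0<n\leq\omega$. A sequence $(m_i)_{i<\omega}$ of numbers less than $n$ is
\emph{$n$-admissible} if, for each $k<n$, we have $m_i\geq k$ for infinitely
many $i$.
\end{defi}

\begin{lemma}\label{wit}
Let $\Gamma$ be maximal consistent of characteristic $n>0$. There are maximal
consistent sets $(\Delta_i)_{i<\omega}$, whose characteristics form an
$n$-admissible sequence, such that:
\begin{enumerate}[(i)]
\item if $\Diamond\psi\in\Gamma$, then $\psi\in\Delta_i$ for infinitely many
$i$;
\item if $\Box\varphi\in\Gamma$, then $\varphi\wedge\Box\varphi\in\Delta_i$ for
almost all $i$, and for all $i$ if $n<\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the formulae $\psi$ with $\Diamond\psi\in\Gamma$ as $(\psi_i)_{i<\omega}$,
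repeating each infinitely often, and list those $\varphi$ with
$\Box\varphi\in\Gamma$ as $(\varphi_j)_{j<\omega}$. Put
\[\chi_{ik}=\psi_i\wedge\bigwedge_{j\leq k}(\varphi_j\wedge\Box\varphi_j).\]
Since $\Box(\varphi_j\wedge\Box\varphi_j)\in\Gamma$, we have
$\Diamond\chi_{ik}\in\Gamma$, so $\chi_{ik}$ is consistent.

If $n<\omega$, let $\Delta_i$ be a maximal consistent extension of
$\{\chi_{ik}:k<\omega\}$. Its characteristic is less than $n$, because
$\Box^n\bot$ is one of the $\varphi_j$. If $n=\omega$, let $\Delta_i$ be the
theory of a node satisfying $\chi_{ii}$ in a finite tree model. Its
characteristic is finite. In both cases (i) and (ii) hold by construction, and
admissibility follows from (i) with $\psi=\Diamond^k\top$ for $k<n$.
\end{proof}

\section{Icard topologies}\label{SecIc}

\begin{defi}[\cite{AF}]
Let $\mathfrak X=(X,\tau)$ be scattered. The \emph{generalized Icard space}
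$\ic\lambda{\mathfrak X}$ is $X$ with the topology generated by $\tau$ and the
sets
\[(\alpha,\beta]_\xi=\{x\in X:\alpha<\ell^\xi\rho x\leq\beta\},
\qquad \xi<\lambda,\quad -1\leq\alpha<\beta.\]
If $\mathfrak X$ is an ordinal whose open sets are its initial segments, then
$\rho$ is the identity, and the resulting topology is denoted $\ico\lambda$.
\end{defi}

From now on, fix $\lambda>0$ and let
\[\Omega=[0,e^\lambda\omega],\]
with the topology $\ico\lambda$ unless another is named. The sets
$(\alpha,\beta]_\xi$ with $\xi<\lambda$ are clopen and by themselves generate
this topology, so $\Omega$ has a base of clopen sets. The next lemma allows us
to work in $\Omega$ alone.

\begin{lemma}\label{red}
Let $\mathfrak X$ be scattered and let $v$ be a valuation on $\Omega$. Give
$\ic\lambda{\mathfrak X}$ the valuation $p\mapsto\rho^{-1}v(p)$. If
$\rho x\in\Omega$, then $x$ and $\rho x$ satisfy the same formulae.
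\end{lemma}

\begin{proof}
A base of punctured neighborhoods of $x$ is given by the sets
$(V\setminus\{x\})\cap\rho^{-1}B$, where $V$ is a sufficiently small
$\tau$-neighborhood of $x$ and $B$ is a neighborhood of $\rho x$ in $\Omega$.
By Lemma \ref{rank}, their images under $\rho$ are the sets $[0,\rho x)\cap B$,
which form a base of punctured neighborhoods of $\rho x$. The claim follows by
induction on formulae.
\end{proof}

Let $0<\xi\leq\lambda$. A basic $\ico\xi$-open set involves only finitely many
hyperlogarithms. Hence, given an $\ico\xi$-neighborhood of $x\in\Omega$, for
all sufficiently large $\zeta<\xi$ it contains a set
\begin{equation}\label{base}
V\cap(\alpha,\ell^\zeta x]_\zeta,\qquad\text{where } x\in V\in\ico\zeta
\text{ and } -1\leq\alpha<\ell^\zeta x.
\end{equation}
We use this to check that $\ell^\xi$ is the rank function of $\ico\xi$, in the
following form.

\begin{lemma}\label{level}
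Let $\xi\leq\lambda$ and $x\in\Omega$.
\begin{enumerate}[(i)]
\item If $\beta<\ell^\xi x$, then every $\ico\xi$-neighborhood of $x$ contains
a point $y$ with $\ell^\xi y=\beta$.
\item On some punctured $\ico\xi$-neighborhood of $x$, all values of $\ell^\xi$
are less than $\ell^\xi x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\xi$, the case $\xi=0$ being clear.

Suppose $\xi=\zeta+1$. For (i), take a neighborhood \eqref{base}. As
$\ell^\zeta x$ is a nonzero multiple of $\omega^{\beta+1}$, we may assume
$\alpha\geq0$, and $\alpha+\omega^\beta<\ell^\zeta x$. Choose $y\in V$ with
$\ell^\zeta y=\alpha+\omega^\beta$. For (ii), let $V$ be the neighborhood given
by (ii) for $\zeta$. If $\ell^\zeta x=0$, then $V=\{x\}$. Otherwise write
$\ell^\zeta x=\alpha+\omega^{\ell^\xi x}$ and use
$V\cap(\alpha,\ell^\zeta x]_\zeta$.

Suppose $\xi$ is a limit. For (i), the given neighborhood contains an
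$\ico\zeta$-neighborhood $V$ of $x$ for some $\zeta<\xi$. Lemma \ref{hyper}(ii)
gives $e^{-\zeta+\xi}\beta<\ell^\zeta x$, so we may choose $y\in V$ with
$\ell^\zeta y=e^{-\zeta+\xi}\beta$. For (ii), take $\zeta<\xi$ with
$\ell^\zeta x=e^{-\zeta+\xi}\ell^\xi x$. By Lemma \ref{hyper}(ii), the
neighborhood that works for $\zeta$ works for $\xi$.
\end{proof}

Call $\ell^\lambda x$ the \emph{level} of $x\in\Omega$, and write $\Omega_{<n}$
and $\Omega_{\leq n}$ for the sets of points of level $<n$ and $\leq n$. For
$n\leq\omega$, the point $e^\lambda n$ has level $n$ and all smaller points
have smaller level. By Lemma \ref{level}(ii), every point of level $n$ has a
punctured neighborhood inside $\Omega_{<n}$. In particular, $\Omega_{\leq n}$
is open. We approximate it from within by clopen sets.

\begin{defi}
For $n\leq\omega$ and $\xi\leq\lambda$, put
\[a^n_\xi=e^{-\xi+\lambda}n=\ell^\xi e^\lambda n,\qquad
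A^n_\xi=\{y\in\Omega:\ell^\xi y\leq a^n_\xi\}.\]
\end{defi}

Thus $A^n_0=[0,e^\lambda n]$ and $A^n_\lambda=\Omega_{\leq n}$, and $A^n_\xi$
is clopen for $\xi<\lambda$.

\begin{lemma}\label{thr}
Let $n\leq\omega$ and $\xi\leq\lambda$.
\begin{enumerate}[(i)]
\item If $\zeta<\xi$, then $A^n_\zeta\subseteq A^n_\xi$.
\item If $\xi$ is a limit, then $A^n_\xi=\bigcup_{\zeta<\xi}A^n_\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $a^n_\zeta=e^{-\zeta+\xi}a^n_\xi$, Lemma \ref{hyper}(ii) gives (i). If
$\xi$ is a limit and $y\in A^n_\xi$, then Lemma \ref{hyper}(iii) gives
$\zeta<\xi$ with
$\ell^\zeta y=e^{-\zeta+\xi}\ell^\xi y\leq e^{-\zeta+\xi}a^n_\xi=a^n_\zeta$.
\end{proof}

\section{Completeness by open partitions}\label{SecMain}

Each witness $\Delta_i$ from Lemma \ref{wit} will receive an open piece $U_i$
of the space. These are the properties that the pieces need.

\begin{defi}
Let $(m_i)_{i<\omega}$ be $n$-admissible. A \emph{splitting} for
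$(m_i)_{i<\omega}$ is a sequence of pairwise disjoint open sets
$(U_i)_{i<\omega}$ with union $\Omega_{<n}$ such that:
\begin{enumerate}
\item[\rm(S1)] $U_i\subseteq\Omega_{\leq m_i}$ for all $i$;
\item[\rm(S2)] if $N$ is a neighborhood of a point of level $n$, then
$N\cap U_i$ contains a point of level $m_i$ for almost all $i$.
\end{enumerate}
\end{defi}

\subsection{The successor stage}

For $n=k+1$, we sort each point $y$ by the value of $\ell^\xi y$ at the last
stage $\xi$ at which $y\notin A^k_\xi$.

\begin{lemma}\label{succ}
For $k<\omega$, every $(k+1)$-admissible sequence $(m_i)_{i<\omega}$ has a
splitting.
\end{lemma}

\begin{proof}
By Lemma \ref{thr}, $\Omega_{\leq k}$ is the disjoint union of the open sets
$A^k_0$ and
\[D_\xi=A^k_{\xi+1}\setminus A^k_\xi\qquad(\xi<\lambda).\]
Put all of $A^k_0$ into one $U_i$ with $m_i=k$. To distribute $D_\xi$, define
the following ordinals, which depend on $\xi$:
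\[a=a^k_{\xi+1},\qquad b_i=a^{m_i}_{\xi+1},\qquad
s_0=0,\qquad s_{i+1}=s_i+\omega^{b_i}.\]
We have $b_i\leq a$, with equality infinitely often, so
$\sup_i s_i=\omega^{a+1}$. If $y\in D_\xi$, then $\ell^\xi y>0$ and
$\ell\ell^\xi y\leq a$, so $\ell^\xi y$ is not a multiple of $\omega^{a+1}$.
Hence there are unique $\gamma$ and $i$ with
\begin{equation}\label{cut}
\omega^{a+1}\gamma+s_i<\ell^\xi y\leq\omega^{a+1}\gamma+s_i+\omega^{b_i},
\end{equation}
and we put $y$ into $U_i$. Condition \eqref{cut} defines an open set, so each
$U_i$ is open. It also implies $\ell^{\xi+1}y\leq b_i$, that is,
$y\in A^{m_i}_{\xi+1}\subseteq\Omega_{\leq m_i}$. This proves (S1).

For (S2), let $x$ have level $k+1$. By \eqref{base} we may assume that
$N=V\cap(\alpha,\ell^\xi x]_\xi$, where $\xi<\lambda$ and $x\in V\in\ico\xi$.
Since $x\notin A^k_\xi$, we may also assume $a^k_\xi\leq\alpha<\ell^\xi x$.
Since $x\notin A^k_{\xi+1}$, the ordinal $\ell^\xi x$ is a multiple of
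$\omega^{a+1}$. So, if $\gamma$ satisfies
$\omega^{a+1}\gamma\leq\alpha<\omega^{a+1}(\gamma+1)$, then
\[\alpha<\omega^{a+1}\gamma+s_{i+1}<\ell^\xi x
\qquad\text{for almost all }i.\]
For each such $i$, Lemma \ref{level}(i) gives $y\in V$ with
$\ell^\xi y=\omega^{a+1}\gamma+s_{i+1}$. Then $y\in N$, $\ell^\xi y>a^k_\xi$
and $\ell^{\xi+1}y=b_i\leq a$. Thus $y\in D_\xi$, and $y\in U_i$ by
\eqref{cut}. Its level is $\ell^{-(\xi+1)+\lambda}b_i=m_i$.
\end{proof}

\subsection{The limit stage}

For $n=\omega$, condition (S1) can be met by sending $y$ to the first $i$ with
$y\leq e^\lambda m_i$. To obtain (S2) as well, we first reserve a clopen set
$W_i$ for each $i$.

\begin{lemma}\label{lim}
Every $\omega$-admissible sequence $(m_i)_{i<\omega}$ has a splitting in which
each $U_i$ is bounded below $e^\lambda\omega$.
\end{lemma}

\begin{proof}
Choose natural numbers $k_0<k_1<\cdots$ with $k_i>\max(i,m_i)$. Fix $i$ and put
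$\theta=e^\lambda k_i$. For $\xi<\lambda$, consider the interval
\[J_\xi=\big(\theta\cdot(1+\xi),\ \theta\cdot(1+\xi)+\theta\big].\]
By Lemma \ref{room}, it lies in $(e^\lambda k_i,e^\lambda(k_i+1))$. Its right
endpoint has the same end logarithm as $\theta$, and so has level $k_i$. As
$k_i>i$, the set $J_\xi\setminus A^i_\xi$ is a neighborhood of that endpoint.
By Lemma \ref{level}(i), it contains a point $y_{i\xi}$ of level $m_i$. Choose
a clopen set $W_{i\xi}$ with
\[y_{i\xi}\in W_{i\xi}\subseteq J_\xi\cap\Omega_{\leq m_i},\]
and let $W_i=\bigcup_{\xi<\lambda}W_{i\xi}$.

The set $W_i$ is clopen. If $\lambda=1$, the union has one term. If
$\lambda>1$, then $\{y:\ell y>\ell\theta\}$ is open. Since $\theta$ is a power
of $\omega$, this set, $\{0\}$, and the intervals
$(\theta\eta,\theta\eta+\theta]$ partition $\Omega$ into open pieces, and $W_i$
meets each piece in a clopen set.

The sets $W_i$ are pairwise disjoint, and each interval $[0,e^\lambda m]$ with
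$m<\omega$ meets only finitely many of them. Hence the sets
\[C_i=[0,e^\lambda m_i]\setminus\bigcup_{j<\omega}W_j,\qquad
U_i=W_i\cup\Big(C_i\setminus\bigcup_{j<i}C_j\Big)\]
are clopen. The $U_i$ are disjoint, bounded below $e^\lambda\omega$, and
satisfy (S1). As $\sup_i m_i=\omega$, their union is
$[0,e^\lambda\omega)=\Omega_{<\omega}$.

For (S2), the only point of level $\omega$ is $x=e^\lambda\omega$. For
$\zeta<\lambda$ we have $\ell^\zeta x=a^\omega_\zeta=\sup_{i<\omega}a^i_\zeta$.
This is the largest value of $\ell^\zeta$ on $\Omega$, because
$\Omega=A^\omega_0\subseteq A^\omega_\zeta$. So any set $(\alpha,\beta]_\zeta$
containing $x$ includes $\Omega\setminus A^i_\zeta$ for almost all $i$. A
neighborhood $N$ of $x$ includes a finite intersection of such sets. If $\xi$
is the largest of their indices $\zeta$, then Lemma \ref{thr}(i) gives
$y_{i\xi}\in\Omega\setminus A^i_\xi\subseteq N$ for almost all $i$.
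\end{proof}

\subsection{The main theorem}

A single induction now handles finite and infinite characteristic together.

\begin{prop}\label{sat}
Let $\Gamma$ be maximal consistent of characteristic $n\leq\omega$. There is a
valuation on $\Omega$ under which:
\begin{enumerate}[(i)]
\item $\Gamma$ holds at every point of level $n$;
\item if $n<\omega$ and $\Box\varphi\in\Gamma$, then $\varphi$ holds throughout
$\Omega_{<n}$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $n$. Outside $\Omega_{<n}$, make a variable true exactly if
it belongs to $\Gamma$. If $n=0$, this suffices: points of level $0$ are
isolated, so they satisfy every formula $\Box\varphi$, and every such formula
is in $\Gamma$.

Let $n>0$. Take sets $\Delta_i$ of characteristics $m_i<n$ from Lemma
\ref{wit}, valuations $v_i$ for them from the induction hypothesis, and a
splitting $(U_i)_{i<\omega}$ from Lemma \ref{succ} or \ref{lim}. On $U_i$, let
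the new valuation agree with $v_i$. By locality and (S1),
\begin{enumerate}[(a)]
\item $\Delta_i$ holds at every point of $U_i$ of level $m_i$;
\item if $\varphi\wedge\Box\varphi\in\Delta_i$, then $\varphi$ holds throughout
$U_i$.
\end{enumerate}

Let $x$ have level $n$, and suppose $\Box\varphi\in\Gamma$. If $n<\omega$, then
by (b) and Lemma \ref{wit}(ii), $\varphi$ holds on every $U_i$, which proves
(ii). If $n=\omega$, then $\varphi$ holds on almost all $U_i$. The exceptional
pieces are bounded below $x=e^\lambda\omega$, so $\varphi$ holds on an interval
$(\alpha,x)$ with $\alpha<x$. In both cases $\Box\varphi$ holds at $x$.

Suppose instead that $\Box\varphi\notin\Gamma$. Then
$\Diamond\neg\varphi\in\Gamma$, so $\neg\varphi\in\Delta_i$ for infinitely many
$i$. By (S2) and (a), every punctured neighborhood of $x$ contains a point
where $\varphi$ fails. Hence $\Box\varphi$ fails at $x$.

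Thus $x$ agrees with $\Gamma$ on variables and on formulae $\Box\varphi$. Every
formula is a Boolean combination of these, so (i) follows.
\end{proof}

\begin{theorem}[Strong completeness; {\cite[Theorem 6.13]{AF}}]\label{main}
If $\lambda>0$ and the scattered space $\mathfrak X$ has rank at least
$e^\lambda\omega+1$, then $\gl$ is strongly complete for
$\ic\lambda{\mathfrak X}$.
\end{theorem}

\begin{proof}
Extend a given consistent set to a maximal one $\Gamma$, of characteristic
$n\leq\omega$. By Proposition \ref{sat}, some valuation on $\Omega$ satisfies
$\Gamma$ at $e^\lambda n$. The space $\mathfrak X$ has a point of rank at least
$e^\lambda\omega$, so by Lemma \ref{rank} it has a point $x$ with
$\rho x=e^\lambda n$. By Lemma \ref{red}, $\Gamma$ is satisfied at $x$ in
$\ic\lambda{\mathfrak X}$.
\end{proof}

Taking $\mathfrak X$ to be an ordinal with its initial segments as open sets,
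we obtain the following.

\begin{cor}
If $\lambda>0$ and $\Theta>e^\lambda\omega$, then $\gl$ is strongly complete
for $(\Theta,\ico\lambda)$. In particular, it is strongly complete for
$\omega^\omega+1$ with the interval topology.
\end{cor}

\section{Concluding remarks}

The rank bound in Theorem \ref{main} is optimal. If $\rho x<e^\lambda\omega$,
then $\rho x$ has some finite level $n$, and Lemmas \ref{red} and
\ref{level}(ii) show that $x$ satisfies $\Box^{n+1}\bot$. So a space of smaller
rank cannot satisfy the consistent set $\{\Diamond^n\top:n<\omega\}$.

Aguilera and Fern\'andez-Duque also obtain $d$-maps onto $\omega$-bouquets of
every countable rank \cite[Theorem 6.11]{AF}. We have neither used nor reproved
that result, since strong completeness involves only the levels up to $\omega$.

Countability of the language enters our argument only through Lemma \ref{wit}.
Some bound on its size is necessary: Golshani, Stepanov and Zoghifard
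\cite{GSZ} show that strong completeness for the spaces $(\Theta,\ico\lambda)$
fails with $(2^{|\lambda|+\aleph_0})^+$ variables.

\begin{thebibliography}{99}

\bibitem{abashidze}
M.~Abashidze.
\newblock Ordinal completeness of the G\"odel-L\"ob modal system (in Russian).
\newblock In {\em Intensional Logics and the Logical Structure of Theories},
pages 49--73. Metsniereba, Tbilisi, 1985.

\bibitem{aguilera}
J.~P. Aguilera.
\newblock A topological completeness theorem for transfinite provability logic.
\newblock {\em Archive for Mathematical Logic}, 62(5):751--788, 2023.

\bibitem{AF}
J.~P. Aguilera and D.~Fern\'andez-Duque.
\newblock Strong completeness of provability logic for ordinal spaces.
\newblock {\em Journal of Symbolic Logic}, 82(2):608--628, 2017.
\newblock References are to the version arXiv:1511.05882.

\bibitem{BG}
L.~D. Beklemishev and D.~Gabelaia.
\newblock Topological interpretations of provability logic.
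\newblock In {\em Leo Esakia on Duality in Modal and Intuitionistic Logics}.
Springer, 2014.

\bibitem{blass}
A.~Blass.
\newblock Infinitary combinatorics and modal logic.
\newblock {\em Journal of Symbolic Logic}, 55(2):761--778, 1990.

\bibitem{boolos}
G.~Boolos.
\newblock {\em The Logic of Provability}.
\newblock Cambridge University Press, 1993.

\bibitem{esakia}
L.~Esakia.
\newblock Diagonal constructions, L\"ob's formula and Cantor's scattered spaces
(in Russian).
\newblock In {\em Studies in Logic and Semantics}, pages 128--143. Metsniereba,
Tbilisi, 1981.

\bibitem{poly}
D.~Fern\'andez-Duque.
\newblock The polytopologies of transfinite provability logic.
\newblock {\em Archive for Mathematical Logic}, 53(3--4):385--431, 2014.
\newblock arXiv:1207.6595.

\bibitem{hyperations}
D.~Fern\'andez-Duque and J.~J. Joosten.
\newblock Hyperations, Veblen progressions and transfinite iteration of ordinal
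functions.
\newblock {\em Annals of Pure and Applied Logic}, 164(7--8):785--801, 2013.

\bibitem{models}
D.~Fern\'andez-Duque and J.~J. Joosten.
\newblock Models of transfinite provability logic.
\newblock {\em Journal of Symbolic Logic}, 78(2):543--561, 2013.

\bibitem{GSZ}
M.~Golshani, G.~Stepanov, and R.~Zoghifard.
\newblock Strong completeness of provability logic for uncountable languages.
\newblock arXiv:2602.09470, 2026.

\bibitem{GZ}
M.~Golshani and R.~Zoghifard.
\newblock Strong completeness of provability logic for languages of size at
most continuum.
\newblock arXiv:2611.16753, 2026.

\bibitem{icard}
T.~F. Icard.
\newblock A topological study of the closed fragment of {\sf GLP}.
\newblock {\em Journal of Logic and Computation}, 21(4):683--696, 2011.

\bibitem{segerberg}
K.~Segerberg.
\newblock {\em An Essay in Classical Modal Logic}.
\newblock Uppsala Universitet, 1971.

\bibitem{shehtman}
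V.~Shehtman.
\newblock On strong neighbourhood completeness of modal and intermediate
propositional logics (Part II).
\newblock In {\em JFAK. Essays Dedicated to Johan van Benthem on the Occasion
of his 50th Birthday}, 1999.

\end{thebibliography}
\end{document}
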